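\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\title{The Navier--Stokes--Vlasov--Fokker--Planck--Boltzmann system as a scaling limit of colliding particles in a fluid}
\author{Claude}
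\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ hard spheres that collide elastically, receive independent Brownian forces, and exchange momentum with a Navier--Stokes fluid through a locally averaged Stokes drag. In the Boltzmann--Grad scaling, in dimensions two and three, the fluid velocity and the empirical measure converge along subsequences to renormalized solutions, with defect measure, of the kinetic--fluid system for sprays with collisions. The result holds on any time interval and for large data. There is no cut-off, and the microscopic fluid may be any adapted Leray solution. In dimension three the radius of the drag may be any $\delta_N\gg1/N$, while for $\delta_N\ll 1/N$ the fluid no longer feels the particles. A weak--strong uniqueness theorem shows that the whole sequence converges for as long as the limit system has a regular solution.
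\end{abstract}

\section{Introduction}

A spray is called moderately thick when its droplets occupy a negligible volume but still collide \cite{OR}. For elastic collisions in an incompressible fluid, it is described by a velocity field $u$ and a phase-space density $f$ that solve
\begin{equation}\label{VNSB}
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=\int_{\RR^d}(v-u)f\,dv,\qquad \dv u=0,\\[2pt]
\partial_tf+v\cdot\nabla_xf+\dv_v((u-v)f)=\frac{\sigma^2}2\Delta_vf+\kappa\,Q(f,f).
\end{cases}\tag{$VNSB$}
\end{equation}
Here $Q$ is the Boltzmann operator for hard spheres. Existence results for related spray models are given in \cite{Mat,YY}. The aim of this paper is to derive \eqref{VNSB} from a system of particles.

Earlier derivations concern thin sprays, that is, $\kappa=0$. Flandoli, Leocata and Ricci \cite{FLR} couple $N$ noisy particles to the fluid by a Stokes drag averaged over a radius $N^{-\beta}$, and prove convergence for $d=2$ and $\beta\le1/4$. They ask for a wider range of $\beta$ and for a more realistic interaction. Gouden\`ege, Olivera, Planas and Richard \cite{GOPR} obtain rates for $d=2,3$ and $\beta<1/(4d+2)$, with a cut-off in the particle system and a bounded limit velocity. With no-slip boundary conditions, the Brinkman force is derived for frozen configurations in \cite{All,DGR}, and the monokinetic Vlasov--Stokes equations are derived in \cite{HMS}. None of these works produces a collision term.

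Derivations of the collision term, on the other hand, involve no fluid. Lanford's short-time theorem \cite{Lan} was extended by Deng, Hani and Ma \cite{DHM1,DHM2} to the lifespan of a regular solution; see \cite{DJW} for short-range potentials. Rezakhanlou \cite{Rez} obtains global solutions for large data from a model in which nearby particles collide only with a small probability. To our knowledge, no spray model with collisions has been derived from particles, even for a short time.

We consider the system of \cite{FLR}, with particles that are now hard spheres of diameter $\eps=\eps_N$:
\begin{equation}\label{PS}
\begin{cases}
\partial_tu^N+u^N\cdot\nabla u^N-\Delta u^N+\nabla\pi^N=-\frac1N\sum_{i=1}^N b_i\,\theta_\delta(x-X_i),\qquad\dv u^N=0,\\[2pt]
dX_i=V_i\,dt,\qquad dV_i=b_i\,dt+\sigma\,dB_i\quad\text{between collisions},\\[2pt]
b_i=(\theta_\delta*u^N)(t,X_i)-V_i,\\[2pt]
\text{elastic collision whenever }|X_i-X_j|=\eps .
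\end{cases}\tag{$PS$}
\end{equation}
The function $\theta_\delta$ is a mollifier of radius $\delta=\delta_N$, and $N\eps^{d-1}\to\kappa$. We prove that \eqref{PS} converges to \eqref{VNSB}, globally in time. The natural choice $\delta=\eps$ is allowed, and so is every radius above the capacity threshold of homogenization theory.

The result has limitations. The drag remains phenomenological, and lubrication forces are ignored. The noise is essential to the proof and can be removed only slowly with $N$. We obtain no rate. For general data we do not exclude a defect measure in the kinetic equation, although it vanishes whenever a regular solution exists.

\subsection{Difficulties}

\subsubsection{The fluid as a channel between the particles}
Derivations of the Boltzmann equation use the fact that spheres which have not met move independently. Here every particle acts on every other through $u^N$, and a displacement of size $\eps$ is enough to create or suppress a collision. In dimension three $u^N$ is only a Leray solution, so the influence of a single particle cannot be estimated.

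We use only the energy dissipated by the drag. By Girsanov's theorem, it shows that the fluid changes probabilities by a factor of at most $e^{CN}$, as in the entropy method of \cite{GPV}. This settles the events that are superexponentially rare. The main estimate of this kind (Lemma \ref{lem:capture}) says that a small set of particles, whose motion is otherwise uncontrolled, cannot hit many of the others. Its proof is a time-ordered tree expansion, in the spirit of \cite{Lan,BGSS}.

\subsubsection{Concentration of the drag}
A factor $e^{CN}$ is still enough to alter the collision rate. To identify that rate, we must show that the force on most particles is close in $L^2$ to a force fixed in advance. The energy bound does not prevent the drag from concentrating. We remove a few particles so that the rest form no crowd at any scale, and then apply a trace inequality of the type found in \cite{Maz}. Below the scale $\eps$ we use the exclusion between the spheres (Lemma \ref{lem:drag}).

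\subsubsection{The selection and its removal}
We have no bound on the density or on the number of collisions. On a short time window we therefore select subpopulations of bounded density, and compute only their collisions. As in \cite{OVY,HR}, noise provides the mixing. Discarding particles can only lower the density, so summing over the windows gives a one-sided inequality for $f$. Supersolutions play a similar role in \cite{Rez}. Together with the conservation of mass and the energy inequality, this one-sided information is enough for weak--strong uniqueness.

\medskip
Section 2 contains the definitions and the main results. Section 3 collects preliminary facts, and Section 4 proves weak--strong uniqueness. Section 5 treats the selected particles, and Section 6 removes the selection.

\section{Notation and Main Results}

We fix $d\in\{2,3\}$, $T>0$ and $\sigma>0$, and set $\TT^d=\RR^d/\mathbb Z^d$, $\cZ=\TT^d\times\RR^d$ and $\ang v=(1+|v|^2)^{1/2}$. We write $\ang{g,\phi}$ for the integral of $\phi$ against $g$, and $|\Sigma|$ for the total variation norm of a measure. The mollifier is $\theta_r=r^{-d}\theta(\cdot/r)$, where $\theta$ is a smooth even probability density supported in the unit ball. We put $u_{(r)}=\theta_r*u$.

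For $n\in\mathbb S^{d-1}$ let
\[
\cB=((v-v_*)\cdot n)_+,\qquad v'=v-((v-v_*)\cdot n)n,\qquad v_*'=v_*+((v-v_*)\cdot n)n .
\]
A collision with $X_j-X_i=\eps n$ changes $(V_i,V_j)=(v,v_*)$ into $(v',v_*')$. The collision operator is $Q(f,f)=Q^+(f,f)-f\nu(f)$, where
\[
Q^+(f,g)=\int f(v')g(v_*')\cB\,dv_*dn,\qquad \nu(f)=\int f(v_*)\cB\,dv_*dn .
\]
We also set
\begin{align*}
\cL_u\phi&=v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi+\tfrac{\sigma^2}2\Delta_v\phi,\\
\cD_ug&=\partial_tg+v\cdot\nabla_xg+\dv_v((u-v)g)-\tfrac{\sigma^2}2\Delta_vg .
\end{align*}
The semigroup of $\partial_tg+v\cdot\nabla_xg=\frac{\sigma^2}2\Delta_vg$ is denoted by $P_t$, and $\gamma(v)$ is the standard Gaussian density. The Leray class consists of the divergence-free fields in $C_w([0,T];L^2)\cap L^2(0,T;H^1)$.

\subsection{Definition of solutions}

A motion of spheres is \emph{proper} if it has finitely many collisions, all binary, not grazing, and at distinct times.

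\begin{defi}
A solution of \eqref{PS} consists of adapted processes $u^N$ and $Z_i=(X_i,V_i)$, on a space $(\Omega,\cF,\cF_t,\PP)$ carrying independent $\cF_t$-Brownian motions $B_i$, with the following properties almost surely. The motion is proper and solves the particle equations. The field $u^N$ is in the Leray class, solves the fluid equation weakly with initial datum $u_0$, and satisfies for all $t$
\[
\tfrac12\|u^N_t\|_2^2+\int_0^t\|\nabla u^N\|_2^2\le\tfrac12\|u_0\|_2^2-\frac1N\sum_i\int_0^tb_i\cdot u^N_{(\delta)}(X_i).
\]
\end{defi}

Solutions exist by Lemma \ref{lem:exist}. Our results hold for any choice of them.

\begin{defi}\label{def:ren}
A pair $(u,f)$ with initial data $(u_0,f_0)$ is a \emph{renormalized solution with defect} of \eqref{VNSB} if the following conditions hold.
\begin{enumerate}
\item[a)] $u$ is in the Leray class, $f\in C([0,T];L^1(\cZ))$, and each $f_t$ is a probability density. For all $t$, the energy $\mathcal E_t=\frac12\|u_t\|_2^2+\frac12\ang{f_t,|v|^2}$ satisfies
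\[
\mathcal E_t+\int_0^t\big(\|\nabla u\|_2^2+\ang{f,|u-v|^2}\big)\le\mathcal E_0+\tfrac{d\sigma^2}2t .
\]
\item[b)] The fluid equation holds weakly.
\item[c)] Let $G,\phi\in C^2([0,T]\times\cZ)$ be nonnegative, with $\phi$ compactly supported. Then $\kappa\one_{\{f<G\}}\phi\,Q^+(f,f)$ is integrable, and for all $t$
\begin{multline}\label{eq:ren}
\Big[\ang{(G-f)_+,\phi}\Big]_0^t\le\int_0^t\ang{(G-f)_+,(\partial_s+\cL_u)\phi}\,ds\\
+\int_0^t\ang{\one_{\{f<G\}}(\cD_uG-\kappa Q(f,f)),\phi}\,ds .
\end{multline}
\end{enumerate}
\end{defi}

\begin{oss}
For a constant $G=k$, condition c) reads
\[
\cD_u(f\wedge k)\ge\kappa\one_{\{f<k\}}Q(f,f)-dk\one_{\{f\ge k\}}.
\]
This is the renormalization of DiPerna and Lions \cite{DL}, with an inequality compensated by conservation of mass, as in Alexandre and Villani \cite{AV}. If $\kappa f\nu(f)\in L^1$, letting $k\to\infty$ gives $\cD_uf\ge\kappa Q(f,f)$. Both sides have total integral zero, so they are equal. In particular, for $\kappa=0$ we obtain ordinary weak solutions.
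\end{oss}

\begin{defi}
A \emph{regular solution} with noise $\sigma_0\ge0$ is a $C^2$ solution $(U,F)$ on $[0,T]$ of \eqref{VNSB}, with $\sigma_0$ in place of $\sigma$, such that $F\ge0$ and
\[
\sup_{t,x}\int\ang v^3\big(F+|\nabla_vF|+|\Delta_vF|\big)\,dv<\infty .
\]
\end{defi}

\subsection{The empirical measure of the particle system}
Let $S^N_t=\frac1N\sum_i\delta_{Z_i(t)}$. With $\mathcal W_1$ the Wasserstein distance, we compare pairs by
\[
\operatorname{dist}\big((u,S),(u',S')\big)=\|u-u'\|_{L^2([0,T]\times\TT^d)}+\sup_{t\le T}\mathcal W_1(S_t,S_t').
\]

\subsection{Main Result}\label{sec:hyp}
Our hypotheses are the following.
\begin{enumerate}
\item[1)] $u_0\in L^2(\TT^d)$ is divergence free, and $f_0$ is a probability density with $\ang{f_0,|v|^2}<\infty$.
\item[2)] The initial state of the spheres has a density bounded by $C_0^N$. Moreover $\ang{S^N_0,\phi}\to\ang{f_0,\phi}$ in probability, for $\phi\in C_b(\cZ)$ and for $\phi=|v|^2$.
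\item[3)] $N\eps^{d-1}\to\kappa\in[0,\infty)$.
\item[4)] $\delta\to0$, with $N\delta\to\infty$ if $d=3$ and $\log(1/\delta)=o(N)$ if $d=2$.
\item[5)] For some $\beta>0$ with $\beta(d-2)<1$, we have $\ell:=\max(\eps,\delta)\ge N^{-\beta}$ for large $N$.
\end{enumerate}

Hypothesis 5) is automatic when $\kappa>0$. The choice $\eps=0$ gives the model of \cite{FLR}, with any $\beta$ if $d=2$ and any $\beta<1$ if $d=3$.

Hypothesis 2) holds for independent particles of law $f_0$ conditioned not to overlap, provided $f_0$ and $\int f_0\,dv$ are bounded. Indeed, the conditioning event has probability at least $(1-CN\eps^d)^N=e^{-o(N)}$, and the one-particle marginal is at most $(1+o(1))f_0$.

\begin{teo}\label{teo:main}
Under hypotheses 1)--5), there is a nonempty compact set $\mathcal K$ of renormalized solutions with defect of \eqref{VNSB} such that
\[
\operatorname{dist}\big((u^N,S^N),\mathcal K\big)\longrightarrow0\qquad\text{in probability}.
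\]
In particular, the laws of $(u^N,S^N)$ are tight on $L^2([0,T]\times\TT^d)\times D([0,T];\mathcal P_1(\cZ))$, and every limit point is concentrated on such solutions.
\end{teo}

\begin{teo}\label{teo:unique}
Let $(U,F)$ be a regular solution with noise $\sigma_0$. Every renormalized solution with defect $(u,f)$ that has noise $\sigma$ and the same initial data satisfies
\[
\sup_{t\le T}\Big(\|u_t-U_t\|_2^2+\int\ang v^2|f_t-F_t|\,dx\,dv\Big)\le C|\sigma^2-\sigma_0^2| .
\]
The constant depends only on $(U,F)$, $\kappa$, $T$ and an upper bound for $\sigma$.
\end{teo}

\begin{cor}\label{cor:main}
Assume 1)--5), and let $(U,F)$ be a regular solution on $[0,T]$ with data $(u_0,f_0)$. If $\sigma_0=\sigma$, then $(u^N,S^N)\to(U,F)$ in probability. If $\sigma_0=0$, the same holds along a suitable sequence of noise intensities $\sigma_N\to0$.
\end{cor}

\begin{oss}
The threshold in 4) comes from capacity. Let $d=3$, $\kappa>0$ and $N\delta\to0$, and fix a smooth field $\psi$. Let $\Psi$ be a sum of rescaled divergence-free bumps, equal to $\psi(t,X_i)$ on $B(X_i,\delta)$ and supported in the disjoint balls $B(X_i,2\delta)$. Under the energy bound \eqref{eq:E} below,
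\[
\|\Psi\|_{H^1}^2+\|\partial_t\Psi\|_2^2\le CN\delta\to0 .
\]
Testing the fluid equation with $\Psi$ gives $\frac1N\sum_i\int b_i\cdot\psi(t,X_i)\,dt\to0$. So the particles exert no force on the limit fluid.
\end{oss}

\section{Preliminary results}

We say that a statement holds \emph{whp} (with high probability) if its probability tends to one. In such statements, $o(1)$ denotes a quantity that tends to zero in probability.

\subsection{Existence and energy}

\begin{lem}\label{lem:exist}
Let the spheres obey $dV_i=\sigma\,dW_i$ between collisions, where the $W_i$ are independent Brownian motions, independent of the initial state. Then the motion is almost surely proper, and at each time the state has a density bounded by $C_0^N$. Moreover, \eqref{PS} has a solution.
\end{lem}

\begin{proof}
We adapt Alexander's argument \cite{Ale}. Fix a continuous path $W$ with modulus of continuity $\varpi$, a bound $R$ on the speeds, and a time step $\Delta$. Call a state with speeds at most $R$ \emph{safe} if at most one pair of centres is within $\eps+C_1\Delta$, and the normal relative speed of such a pair exceeds $C_2(\varpi(\Delta)+\Delta)$.

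For suitable constants depending on $N,R,\eps$, a step issued from a safe state contains at most one collision, which is not grazing. The step maps Lebesgue measure on the safe states to a measure bounded by Lebesgue measure. This is classical for smooth $W$, and follows for continuous $W$ by mollification and Fatou's lemma.

The unsafe states have measure $o(\Delta)$. Summing over $T/\Delta$ steps and letting $\Delta\to0$, we find that for almost every initial state the motion is proper as long as the speeds stay below $R$. For Brownian $W$, the process $\sigma^{-2}\sum|V_i|^2$ is unaffected by collisions and is a squared Bessel process, so it does not explode. This proves the first two claims.

Given these trajectories, the Galerkin approximations of the fluid equation are adapted and satisfy
\[
\|u_t\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\|u_0\|_2^2+\int_0^t\frac1N\sum|V_i|^2 .
\]
Pass to the limit in law, jointly with $W$ and the initial state. We obtain an adapted Leray solution, on a filtered space where $W$ is still a Brownian motion. Since $|u_{(\delta)}|\le C_\delta\|u\|_2$, the drift $b$ grows at most linearly in $\sup_{r\le t}|V(r)|$. Girsanov's theorem then gives a solution of \eqref{PS}.
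\end{proof}

Conversely, by Girsanov's theorem, the law of the trajectories of any solution is absolutely continuous with respect to the law in Lemma \ref{lem:exist}. So almost surely no two spheres touch at a given time.

\begin{lem}\label{lem:energy}
Let $\mathcal E^N_t=\frac12\|u^N_t\|_2^2+\frac1{2N}\sum|V_i|^2$. Uniformly in $t$,
\[
\mathcal E^N_t+\int_0^t\Big(\|\nabla u^N\|_2^2+\frac1N\sum|b_i|^2\Big)\le\mathcal E_0+\tfrac{d\sigma^2}2t+o(1).
\]
In particular, for some constant $E$, whp
\begin{equation}\label{eq:E}
2\sup_t\mathcal E^N_t+\int_0^T\Big(\|\nabla u^N\|_2^2+\frac1N\sum|b_i|^2\Big)\le E .
\end{equation}
\end{lem}

\begin{proof}
Add Leray's inequality to It\^o's formula for $\frac1{2N}\sum|V_i|^2$, which collisions do not change. The martingale term has quadratic variation $O(1/N)$ as long as the energy is bounded, so a stopping argument concludes.
\end{proof}

\subsection{Time windows and change of measure}

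\begin{lem}\label{lem:girs}
On an interval $[t_0,t_1]$ let $Y=\tilde B+\sigma^{-1}\int_{t_0}^\cdot\rho\,dt$, where $\tilde B$ is an $\cF_t$-Brownian motion of any dimension and $\rho$ is progressively measurable. Assume that $c=\frac1N\int|\rho|^2dt$ is bounded by a constant whp.

Let $\xi\in[-\infty,\infty)$ be a function of $Y$ and of $\cF_{t_0}$-measurable variables. Write $\EE^0$ for the expectation in which $Y$ is replaced by a Brownian motion independent of $\cF_{t_0}$. If $\EE^0e^\xi\le e^{o(N)}$, then
\[
\xi/N\le c/(2\sigma^2)+o(1).
\]
\end{lem}

\begin{proof}
Stop $\rho$ when $c$ exceeds its bound, and let $D$ be the Girsanov density that makes $Y$ a Brownian motion. Then $\EE[De^\xi]=\EE^0e^\xi$, so $\xi+\log D\le o(N)$ whp by Markov's inequality. Finally, $-\log D$ is the sum of $Nc/(2\sigma^2)$ and a martingale with variance $O(N)$.
\end{proof}

In the applications, we set $\xi=-\infty$ whenever the motion to which it refers is not proper.

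A \emph{window} is an interval $I=[s,s']\subset[0,T]$ with endpoints in $T\mathbb Q$ and length $\tau\le\frac12\min(1,\sigma^{-2})$. Let $T_i$ be the first collision time of particle $i$ in $I$, with $T_i=\infty$ if there is none. Put
\[
c_I=\frac1N\sum_i\int_I|b_i|^2dt,\qquad \sigma\,dW_i=b_i\,dt+\sigma\,dB_i .
\]
With auxiliary independent Brownian motions $B_i'$, define on $I$
\[
dW^1_i=\one_{t\le T_i}dW_i+\one_{t>T_i}dB_i',\qquad dW_i^2=\one_{t\le T_i}dB_i'+\one_{t>T_i}dW_i .
\]
The family $(W^1,W^2)$ has the form required in Lemma \ref{lem:girs}, with $c=c_I$.

The \emph{datum} of particle $i$ is $(Z_i(s),W_i^1,W_i^2)$. The data determine the motion on $I$: each sphere obeys $dV=\sigma dW^1$ until its first collision and $dV=\sigma dW^2$ afterwards. The \emph{free path} of a datum is the solution of $dX=Vdt$, $dV=\sigma dW^1$, with collisions ignored. We denote by $\mm$ the law of a datum whose initial state has density $\gamma(v)$ and whose two noises are independent Brownian motions. This law is invariant under translations of $\TT^d$.

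\begin{cor}\label{cor:coarse}
Let $\xi$ be a function of the data on a window, with $\int e^\xi d\mm^{\otimes N}\le e^{C_1N}$. Then $\xi\le(C_1+C)N$ whp, where $C$ depends neither on $\xi$ nor on the window.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:girs} on $[0,s']$, with $Y=W$ before $s$ and $Y=(W^1,W^2)$ after $s$. Under $\EE^0$, the state at time $s$ has density at most $C_0^N$ by Lemma \ref{lem:exist}. On the set $\sum|v_i|^2\le EN$, this density is at most $C^N\gamma^{\otimes N}$.
\end{proof}

\subsection{The linear Vlasov--Fokker--Planck equation with a rough drift}

\begin{lem}\label{lem:linear}
Let $u\in L^2(I\times\TT^d)$. Let $g_t\ge0$ be a narrowly continuous family of densities of mass at most one, with $\Gamma^2=\int_I\ang{g,|u-v|^2}dt<\infty$. Assume that $\cD_ug=\Sigma$ is a finite measure.
\begin{enumerate}
\item[(i)] For $t\in I$ we have $\|g_t-P_{t-s}g_s\|_1\le C(|\Sigma|+\Gamma+\Gamma^2)$.
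\item[(ii)] Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $\Phi'\le1$, and set $\tilde\Phi(y)=y\Phi'(y)-\Phi(y)$. For $G,\phi$ as in Definition \ref{def:ren} and $\mathcal R\in L^1$,
\begin{align*}
\Big[\ang{\Phi(G-g),\phi}\Big]_s^{s'}\le{}&\int_I\ang{\Phi(G-g),(\partial_t+\cL_u)\phi}\,dt+\|\phi\|_\infty|(\Sigma-\mathcal R)_-|\\
&+\int_I\ang{\Phi'(G-g)(\cD_uG-\mathcal R)+d\,\tilde\Phi(G-g),\phi}\,dt .
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\phi\in C_c^\infty(\cZ)$ with $|\phi|\le1$, and set $\phi_r=P^*_{t-r}\phi$ and $A^2=\int_s^t\ang{g,|\nabla_v\phi_r|^2}dr$. Testing the equation with $\phi_r$ and with $\phi_r^2$ gives
\[
|\ang{g_t-P_{t-s}g_s,\phi}|\le A\Gamma+|\Sigma|,\qquad\sigma^2A^2\le1+2A\Gamma+|\Sigma| .
\]
The claim follows.

(ii) Put $b=u-v$. Denote by a superscript $\lambda$ the mollification at scale $\lambda$ in $x$ and $\lambda^2$ in $v$. Then
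\[
\cD_ug^\lambda=\Sigma^\lambda+r_1+\dv_vr_2,\qquad r_2=bg^\lambda-(bg)^\lambda,
\]
where the commutator $r_1$ with $v\cdot\nabla_x$ has $L^1$ norm $O(\lambda)$. The function $y=G-g^\lambda$ is continuous and of bounded variation in time, so the chain rule gives
\[
\cD_u\Phi(y)=\Phi'(y)\cD_uy+d\,\tilde\Phi(y)-\tfrac{\sigma^2}2\Phi''(y)|\nabla_vy|^2 .
\]
Test with $\phi$ and integrate the term in $r_2$ by parts. By Young's inequality, the last term above absorbs it, up to an error $C\int\one_{\{g^\lambda\le G\}}(|r_2|+|r_2|^2)$ over the support of $\phi$.

On this set $g^\lambda$ is bounded. By the Cauchy--Schwarz inequality, $|r_2|^2\le C|b|^2+C(|b|^2g)^\lambda$ there, and the right-hand side converges in $L^1_{loc}$. Since $r_2\to0$ in measure, the error tends to zero with $\lambda$. It remains to use $\Sigma^\lambda\ge\mathcal R^\lambda-((\Sigma-\mathcal R)_-)^\lambda$ and $0\le\Phi'\le1$.
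\end{proof}

\section{Weak--strong uniqueness for system \eqref{VNSB}}

For the Boltzmann equation alone, a weak--strong principle goes back to Lions \cite{Lio}. Here the kinetic equation gives only a one-sided estimate in $L^1$, while the energy controls the fluid in $L^2$. We close the argument by estimating the fluid in $L^1$ as well.

\begin{proof}[Proof of Theorem \ref{teo:unique}]
Set $w=u-U$, $y=(F-f)_+$ and $\varrho=|\sigma^2-\sigma_0^2|$, and let
\[
m=\int\ang v^2|f-F|\,dx\,dv,\qquad h=\ang{f,|w|^2},\qquad\Psi=\|w\|_2^2+m .
\]

\emph{Step 1: the kinetic equation.} We take $G=F$ in \eqref{eq:ren}. We have
\[
\cD_uF=\kappa Q(F,F)+w\cdot\nabla_vF+\tfrac12(\sigma_0^2-\sigma^2)\Delta_vF .
\]
Since $f\ge F-y\ge0$ and $Q^+$ is monotone,
\[
\one_{\{f<F\}}\big(Q(F,F)-Q(f,f)\big)\le Q^+(y,F)+Q^+(F,y)-y\nu(F)+F\nu(|f-F|).
\]
We integrate against $\ang v^2$. Conservation of energy in a collision cancels the term of highest order, as in \cite{DiB}. The first three terms contribute $\int y(v)F(v_*)\ang{v_*}^2\cB\le Cm$, and the fourth is also at most $Cm$.

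Moreover $\cL_u\ang v^2\le C\ang v^2+2|w||v|$ and $y\le F$. Using $\phi=\ang v^2$ in \eqref{eq:ren}, through a cut-off and dominated convergence, we get
\begin{equation}\label{eq:u1}
\int\ang v^2y_t\le C\int_0^t(m+\|w\|_1+\varrho).
\end{equation}

\emph{Step 2: the energy.} The regular solution conserves mass and satisfies the energy equality. Subtract this equality from the energy inequality for $(u,f)$. Compute $\int u\cdot U$ by testing each fluid equation with the other velocity. This gives
\begin{align*}
\tfrac12\|w_t\|_2^2&+\tfrac12\ang{f_t-F_t,|v|^2}+\int_0^t(\|\nabla w\|_2^2+h)\le C\varrho t-\int_0^t\!\!\int w\cdot(w\cdot\nabla)U\\
&+\int_0^t\Big(\ang{F,w\cdot v}+\ang{f-F,\,w\cdot(2v-U)-(v-U)\cdot v}\Big).
\end{align*}
For every $\eta>0$,
\begin{equation}\label{eq:u2}
\int\ang v|w||f-F|\le\eta\ang{f+F,|w|^2}+\eta^{-1}m\le\eta(h+C\|w\|_2^2)+\eta^{-1}m .
\end{equation}
The masses of $f$ and $F$ are equal, so $m=\ang{f-F,|v|^2}+2\int\ang v^2y$. Taking $\eta$ small and using \eqref{eq:u1}, we obtain
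\begin{equation}\label{eq:u3}
\Psi_t+\int_0^th\le C\int_0^t(\Psi+\|w\|_1+\varrho).
\end{equation}

\emph{Step 3: the fluid in $L^1$.} The field $w$ solves the Stokes system with zero initial datum and force
\[
-\dv(w\otimes w+U\otimes w+w\otimes U)+\int\big((v-U)(f-F)-wf\big)\,dv .
\]
By \eqref{eq:u2}, both the tensor and the last integral have $L^1$ norm at most $C(\Psi+\|w\|_1+h)$.

Choose $q>1$ with $\frac d2(1-\frac1q)=\frac14$. The heat semigroup and its gradient map $L^1$ to $L^q$ with norm at most $Ct^{-3/4}$, and the Leray projector is bounded on $L^q$. Hence
\begin{equation}\label{eq:u4}
\|w_t\|_1\le C\int_0^t(t-r)^{-3/4}(\Psi+\|w\|_1+h)\,dr .
\end{equation}

\emph{Step 4: conclusion.} Write $[\varphi]=\int_0^Te^{-\lambda t}\varphi\,dt$ for $\lambda\ge1$, and let $\Theta=[\Psi]+[\|w\|_1]$. From \eqref{eq:u3} and an integration by parts in time,
\[
[\Psi]\le C\lambda^{-1}(\Theta+\varrho),\qquad[h]\le C(\Theta+\varrho).
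\]
From \eqref{eq:u4}, $[\|w\|_1]\le C\lambda^{-1/4}(\Theta+[h])$. For $\lambda$ large these inequalities give $\Theta\le C\varrho$, and \eqref{eq:u3} concludes the proof.
\end{proof}

\section{Scaling limit for the selected particles}

This section proves the following intermediate result.

\begin{prop}\label{prop:window}
There are events $\Omega_N$, with $\PP(\Omega_N)\to1$, that have the following property. Every sequence of realizations taken in the $\Omega_N$, with $N\to\infty$, has a subsequence along which $(u^N,S^N)$ converges to a pair $(u,f)$ satisfying a) and b) of Definition \ref{def:ren}.

Moreover, let $G\ge0$ be continuous, let $R>0$ and $K_1\ge R+\max_{|v|\le R}G$, and set
\[
h^0=(f\wedge G)\one_{|v|\le R},\quad h^1=(f\wedge K_1)\one_{|v|\le K_1},\quad\mathcal R=\kappa\big(Q^+(h^1,h^1)-h^0\nu(f)\big).
\]
For small $\tau\in T\mathbb Q$, on each window $I=[s,s+\tau]$ with $s\in\tau\mathbb N$, there is a narrowly continuous $g^I$ such that
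\[
0\le g^I\le f,\qquad\|g^I_s-h^0_s\|_1\le\tau^2,
\]
and the measures $\Sigma^I=\cD_ug^I$ satisfy
\[
\max_I|\Sigma^I|\to0,\qquad\sum_I|(\Sigma^I-\mathcal R_s)_-|\to0\qquad\text{as }\tau\to0 .
\]
\end{prop}

When $\eps=0$ there are no collisions, and all the statements about them below are trivial.

\subsection{Collisions of independent paths}

In this subsection the data are taken on an interval $J$ of length at most $\tau$. For a datum with initial velocity $v$, put
\[
\mathsf o=\sigma(\operatorname{osc}W^1+\operatorname{osc}W^2),\qquad\mathsf r=1+|v|+\mathsf o .
\]
Under $\mm$, all moments of $\mathsf r$ and of $\mathsf o/\sqrt\tau$ are bounded. For Lipschitz curves $x,x_*$ and a Borel set $J'\subset J$, the area formula gives
\begin{equation}\label{eq:area}
\big|\{a\in\TT^d:\ |x(t)+a-x_*(t)|=\eps\text{ for some }t\in J'\}\big|\le C\eps^{d-1}\int_{J'}|\dot x-\dot x_*|\,dt .
\end{equation}

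An \emph{entry} of two free paths is a point $(t,x,v,v_*,n)$ such that their states at time $t$ are $(x,v)$ and $(x+\eps n,v_*)$, with $\cB>0$. Suppose that the paths are independent and have densities $\psi_t,\psi_t^*$ at time $t$. The area formula, applied to the initial position of the second path as a function of $(t,n)$, shows that the entries have intensity
\begin{equation}\label{eq:rice}
\eps^{d-1}\psi_t(x,v)\,\psi_t^*(x+\eps n,v_*)\,\cB\;dt\,dx\,dv\,dv_*\,dn .
\end{equation}

Two data \emph{cross} if their free paths start at distance larger than $\eps$ and later reach distance $\eps$. Almost surely the first contact is an entry, which we call the \emph{crossing point}. The \emph{nominal motion} of a crossing pair follows the free paths, makes the elastic collision at the crossing point, and then follows $W^2$, ignoring further contacts. The pair is \emph{clean} if there is no further contact.

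An entry with $\cB>\mathsf o+\mathsf o_*$ and $\tau(\mathsf r+\mathsf r_*)<1/16$ is the crossing point of a clean pair. Indeed, the $n$-component of the relative velocity has one sign before that time and the opposite sign after the collision, and the relative displacement is too short to wind around the torus. We call an entry \emph{exceptional} if it is not the crossing point of a clean pair. Since $N\eps^{d-1}\le C$, for every $\Psi\ge0$ that does not depend on the positions we obtain
\begin{align}
N\int\one_{\rm cross}\Psi\,d\mm^{\otimes2}&\le C\tau\int(\mathsf r+\mathsf r_*)\Psi\,d\mm^{\otimes2},\label{eq:cross}\\
N\int\#\{\text{exceptional entries}\}\,d\mm^{\otimes2}&\le C\tau^{3/2}.\label{eq:exc}
\end{align}

Now consider at most $N$ spheres. Some of them, the \emph{targets}, have independent data with laws $p_i$ such that $\sum p_i\le\Lambda N\mm$. The others form the \emph{environment} and have arbitrary deterministic data. Some spheres of the environment are \emph{marked} from the start, and every sphere is marked after its first collision.

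Fix $p\le1$. Let $\mathcal G$ be the event that the initial distances exceed $\eps$, the motion is proper, and at all times
\begin{equation}\label{eq:constr}
\sum|V_j|^2\le EN,\qquad\#\{\text{marked spheres}\}\le pN .
\end{equation}

The \emph{crossing graph} joins two targets when their data cross. A matching is a set of disjoint edges, and it is maximal if no edge can be added. A pair in a matching $\cM$ is \emph{undisturbed} if its members collide once, with each other, and have no other collision. Let $n(\cM)$ be the number of disturbed pairs of $\cM$, plus the number of unmatched targets whose first collision is with a marked sphere. Let $n_0$ be the number of targets that collide.

\begin{lem}\label{lem:capture}
For $\vartheta\ge1$, with $C$ depending on $\Lambda$ and $E$ but not on the environment,
\begin{align}
\EE\big[\one_{\mathcal G}\,\vartheta^{n_0}\big]&\le\exp(C\vartheta^2N\tau),\label{eq:capA}\\
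\EE\Big[\one_{\mathcal G}\max_{\cM\text{ maximal}}\vartheta^{n(\cM)}\Big]&\le\exp\Big(CN\tau\big(1+\vartheta^2(\sqrt p+\sqrt\tau)\big)\Big).\label{eq:capB}
\end{align}
\end{lem}

\begin{proof}
We begin with \eqref{eq:capB}.

\emph{Step 1: a description of the motion.} Fix a realization in $\mathcal G$ and a maximal matching. A \emph{unit} is a pair of the matching or a single unmatched target. The nominal motion of a single is its free path.

Declare each pair that is not clean to be a \emph{seed}, and declare all other units \emph{dormant}. Go through the collisions in chronological order, skipping the collision between the two members of a dormant pair. Any other collision that involves a dormant unit wakes it. Until then, the unit follows its nominal motion. There are two cases.
\begin{itemize}
\item Two dormant units wake each other. Together they form one more seed. By maximality, they are not both singles.
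\item A dormant unit is woken by a sphere that is not dormant. We say that the unit is \emph{captured}.
\end{itemize}
Let $t_1<\dots<t_k$ be the capture times. Give weight $\vartheta^2$ to each seed. Give weight $\vartheta$ to each captured pair and to each single captured by a marked sphere, and weight $1$ to the other captured singles. A pair that never wakes is undisturbed, and a single that never wakes has no collision. So $\vartheta^{n(\cM)}$ is at most the product of the weights.

Let $\mathcal S_l$ be the hard-sphere motion, on $J$, of the environment, all the seeds and the first $l$ captured units, with the other spheres deleted. Before $t_{l+1}$ no deleted sphere collides with a retained one, so $\mathcal S_l$ agrees with the true motion up to that time. Hence $t_{l+1}$ is the first time at which the nominal motion of the next captured unit touches $\mathcal S_l$, and $\mathcal S_l$ satisfies \eqref{eq:constr} before $t_{l+1}$. These conditions, and the weight of that unit, involve only the environment, the seeds and the first $l+1$ captured units.

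\emph{Step 2: summation.} We bound the maximum over $\cM$ by a sum over all unordered families of seeds and all ordered lists of captured units, with distinct labels. In each term we keep only the conditions of Step 1 and the conditions that define a seed. The data are independent, so after summing over the labels we may integrate singles and pairs against
\[
\mathsf n_1=\Lambda N\mm,\qquad\mathsf n_2=(\Lambda N)^2\one_{\rm cross}\,\mm^{\otimes2}.
\]
Both measures are translation invariant. By \eqref{eq:cross}, the mass of $\mathsf n_2$ and its velocity moments are $O(N\tau)$.

Fix the seeds and the first $l$ captured units. By \eqref{eq:area} and \eqref{eq:constr}, the $\mathsf n_1$-measure of the singles captured during a set of times $J'$ is at most
\[
CN\eps^{d-1}\int_{J'}\sum_j(1+|V_j|)\,dt\le CN|J'| .
\]
For captures by marked spheres, the Cauchy--Schwarz inequality improves this to $C\sqrt p\,N|J'|$. For pairs, the corresponding bound is $C\tau N|J'|$. So the weighted law of $t_{l+1}$ has a density on $(t_l,\sup J]$ bounded by the constant
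\[
\mathsf a=CN(1+\vartheta\sqrt p+\vartheta\tau).
\]
Integrating the captured units from the last to the first gives at most $(\mathsf a\tau)^k/k!$.

It remains to integrate the seeds. The pairs that are not clean have measure at most $CN\tau^{3/2}$, by \eqref{eq:exc}. By \eqref{eq:area}, the measure of a single and a pair whose nominal motions touch is at most $CN\tau^2$, and that of two such pairs is at most $CN\tau^3$. The whole sum is therefore at most
\[
\sum_j\frac{(C\vartheta^2N\tau^{3/2})^j}{j!}\;\sum_k\frac{(\mathsf a\tau)^k}{k!},
\]
which proves \eqref{eq:capB}.

For \eqref{eq:capA}, declare every pair of a maximal matching to be a seed, and give weight $\vartheta$ to every captured single. The seeds now have measure at most $CN\tau$, and $\mathsf a=C\vartheta N$.
\end{proof}

\subsection{Estimates for the particles in the fluid}

\begin{lem}\label{lem:few}
Whp, at most $\omega(\tau)N$ particles collide in a given window of length $\tau$, where $\omega(\tau)=C/\log(1/\tau)$.
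\end{lem}

\begin{proof}
Apply \eqref{eq:capA} with $N$ targets of law $\mm$, $p=1$ and $\vartheta=\tau^{-1/2}$. Then use Corollary \ref{cor:coarse}.
\end{proof}

By hypothesis 5), we can fix $\alpha\in(d-2,d)$ with $\alpha\beta<1$.

\begin{lem}\label{lem:crowd}
For every $\eta>0$ there is $r_0>0$ with the following property. Given a window, whp there is a set $\mathcal X$ of at most $\eta N$ particles such that, for all $t\in I$, $x\in\TT^d$ and $r\in[\ell,r_0]$,
\[
\#\{i\notin\mathcal X:\ T_i\ge t,\ |X_i(t)-x|\le r\}\le CNr^\alpha .
\]
\end{lem}

\begin{proof}
A \emph{cell} is a time on a grid of mesh $N^{-\beta-1}$, together with a dyadic cube of side $r\in[\ell,2r_0]$. There are polynomially many cells. A \emph{crowd} is a set of $n_r=\lceil Nr^\alpha\rceil$ particles whose free paths pass through the same cell. Let $\Xi$ be the largest total size of a family of disjoint crowds.

Under $\mm$ the position is uniform at every time, so for $\lambda>0$
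\[
\log\int e^{\lambda\Xi}d\mm^{\otimes N}\le\sum_{\rm cells}\binom N{n_r}(e^\lambda r^d)^{n_r}\le\sum_{\rm cells}\big(e^{1+\lambda}r^{d-\alpha}\big)^{n_r}.
\]
Since $n_r\ge N^{1-\alpha\beta}$, the sum tends to zero if $r_0$ is small in terms of $\lambda$. Corollary \ref{cor:coarse} gives $\Xi\le CN/\lambda$ whp.

Take $\lambda=C/\eta$, and let $\mathcal X$ be the union of a maximal family of disjoint crowds. The other particles form no crowd. By \eqref{eq:E} the speeds are at most $\sqrt{EN}$, so a particle moves by less than $\ell$ between two grid times. The lemma follows.
\end{proof}

We now define the selection. Let $\zeta_i$ be independent uniform variables on $[0,1]$, independent of everything else and included in $\cF_0$. Fix a window, a time $s_1\in(s,s')\cap T\mathbb Q$, and compactly supported continuous functions $0\le a^0\le a^1\le a^2\le1$ on $\cZ$. Set $J=[s_1,s']$ and
\[
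A^k=\{i:\zeta_i<a^k(Z_i(s))\},\qquad\psi^k=P_{s_1-s}\Big(\frac1N\sum_{i\in A^k}\delta_{Z_i(s)}\Big).
\]

The next two lemmas are stated on the $\cF_s$-measurable event that $\psi^k\le\Lambda_k\gamma$ for $k=1,2$. The datum of a particle on $J$ consists of the state of its free path at $s_1$ and the later increments of its noises. Crossings refer to $J$. Under $\EE^0$ and given $\cF_s$, these data are independent, and their laws over $i\in A^k$ add up to at most $\Lambda_kN\mm$.

Mark the particles outside $A^2$, and mark every particle after its first collision in $I$. Let $L$ be the set of particles of $A^1$ that collide during $[s,s_1]$.

\begin{lem}\label{lem:irreg}
Let $p+\tau\le1/2$. Whp the following holds. If $|L|\le\tau^2N$ and at most $pN$ particles are marked at time $s'$, then every maximal matching of the crossing graph on $A^1\setminus L$ satisfies
\[
\frac{n(\cM)}N\le C_{\Lambda_1}\frac{\tau+c_I}{\log(1/(p+\tau))}+o(1).
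\]
\end{lem}

\begin{proof}
There are at most $e^{CN\tau}$ possible sets $L$. For each of them, take $A^1\setminus L$ as the targets and all other particles as the environment. Define the state of the environment at $s_1$ by letting it evolve alone from time $s$. For a sphere that has collided by then, replace $W^1$ by $W^2$. The resulting data are independent of those of the targets, and they describe the true motion when $L$ is the true set.

Condition on the environment and apply \eqref{eq:capB} with $\vartheta=(p+\tau)^{-1/4}$. The bound is $e^{CN\tau}$. Sum over $L$ and use Lemma \ref{lem:girs} with $Y=(W^1,W^2)$.
\end{proof}

To count the crossings precisely, we subtract the main part of the drag. Fix a Lipschitz field $\bar u$ on $[0,T]\times\TT^d$. For $i\in A^2$ put
\[
\bar b_i=\bar u(s,X_i(s))-V_i(s),\qquad\rho_i=b_i\one_{t\le T_i}-\bar b_i\one_{t\in J},
\]
and let
\[
\hat c_I=\frac1N\sum_{i\in A^2}\min\Big(1,\int_I|\rho_i|^2dt\Big).
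\]
We assume $|\bar b_i|\le M$ and $M^2\tau\le1$.

For a matching $\cM$, let $\Pi^{kl}_\cM$ be $1/N$ times the sum of the Dirac masses at the crossing points of the ordered pairs $(i,j)\in A^k\times A^l$ with $\{i,j\}\in\cM$. Let $\Pi_N^{kl}$ be $N$ times the measure \eqref{eq:rice} on $J$, with densities $P_{t-s_1}\psi^k$ and $P_{t-s_1}\psi^l$.

\begin{lem}\label{lem:pairs}
Let $\lambda\in(0,1]$, let $0\le\phi\le1$ be measurable, and set
\[
\Delta_I=C_{\Lambda_2}\big((1+M)\tau^{3/2}+\lambda\tau+\hat c_I/\lambda\big).
\]
Then whp:
\begin{enumerate}
\item[(i)] every matching $\cM$ of the crossing graph on $A^2$ satisfies
\[
\ang{\Pi^{kl}_\cM,\phi}\le\ang{\Pi_N^{kl},\phi}+\Delta_I+o(1);
\]
\item[(ii)] some matching $\cM$ of the crossing graph on $A^1$ satisfies
\[
2|\cM|/N\ge|\Pi_N^{11}|-\Delta_I-o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Stop each $\rho_i$ when $\int|\rho_i|^2$ reaches $1$. This changes at most $N\hat c_I$ free paths, hence at most $N\hat c_I$ edges of any matching. So it is enough to treat the modified paths. We apply Lemma \ref{lem:girs} with the stopped drifts $\rho_i$, so that $c=\hat c_I$, and we condition on $\cF_s$ throughout. Under $\EE^0$ the paths are independent, with constant drifts $\bar b_i$ on $J$.

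\emph{First moment.} Let $N\bar q(\phi)$ be the $\EE^0$-mean of the sum of $\phi$ over the crossing points of all ordered pairs $(i,j)\in A^k\times A^l$, $i\ne j$. The density of the law of path $i$ with respect to its driftless law lies between $1/D$ and $D$, where
\[
D=\exp\big(M|W^1(s')-W^1(s_1)|/\sigma+M^2\tau/(2\sigma^2)\big).
\]
The $L^q(\mm)$ norms of $D-1$ are $O(M\sqrt\tau)$. By \eqref{eq:cross}, removing the drifts changes $\bar q(\phi)$ by at most $CM\tau^{3/2}$.

Adding the diagonal terms $i=j$, computed with independent copies, changes it by $O(\eps^{d-1})$, with a constant that depends on $s_1-s$. Counting all entries instead of crossing points changes it by at most $C\tau^{3/2}$, by \eqref{eq:exc}. Thus \eqref{eq:rice} gives
\begin{equation}\label{eq:mean}
|\bar q(\phi)-\ang{\Pi_N^{kl},\phi}|\le C(1+M)\tau^{3/2}+o(1),\qquad\bar q(1)\le C\tau .
\end{equation}

\emph{Proof of (i).} Let $\phi_e\in[0,2]$ be the contribution of an edge $e$ to $N\ang{\Pi^{kl}_\cM,\phi}$, and put $\phi_e=0$ if $e$ is absent from the crossing graph. Expanding the product $\prod_{e\in\cM}(1+(e^{\lambda\phi_e}-1))$ gives
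\[
\max_\cM e^{\lambda\sum_{e\in\cM}\phi_e}\le\sum_{\cM'}\prod_{e\in\cM'}(e^{\lambda\phi_e}-1),
\]
where $\cM'$ runs over the matchings of the complete graph. Disjoint edges are independent, so the mean of the right-hand side is at most $\exp((\lambda+C\lambda^2)N\bar q(\phi))$. Lemma \ref{lem:girs} and \eqref{eq:mean} give (i).

\emph{Proof of (ii).} Let $\mathcal N$ be the largest size of a matching on $A^1$. It is at least the number of isolated edges. By \eqref{eq:area}, the mean number of pairs of adjacent edges is at most $CN^3(\eps^{d-1}\tau)^2\le CN\tau^2$. Therefore, with $k=l=1$,
\[
\bar q(1)-C\tau^2\le2\EE^0\mathcal N/N\le C\tau .
\]
The variable $\mathcal N$ changes by at most one when one path changes, and $\mathcal N\ge b$ can be certified by at most $2b+2$ paths. For such a function of independent variables, Talagrand's inequality (\cite{Tal}; \cite[Theorem 7.7.1]{AS}) states that
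\[
\PP^0\big(\mathcal N\le b-t\sqrt{2b+2}\big)\;\PP^0(\mathcal N\ge b)\le e^{-t^2/4}.
\]
Take $b=\EE^0\mathcal N-1$, which we may assume positive. Since $\mathcal N\le N$, the second factor is at least $1/N$. It follows that
\[
\xi=\frac{(b-\mathcal N)_+^2}{16(b+1)}\qquad\text{satisfies}\qquad\EE^0e^\xi\le1+N .
\]
Lemma \ref{lem:girs} gives $(b-\mathcal N)_+/N\le C\sqrt{\tau\hat c_I}+o(1)$. Since $\sqrt{\tau\hat c_I}\le\lambda\tau+\hat c_I/\lambda$, (ii) follows from \eqref{eq:mean}.
\end{proof}

We shall follow two kinds of \emph{populations} $\mathcal P_t$ on a window. The \emph{plain population} is $\{i:T_i>t\}$. The \emph{selected population} is $\mathcal P_t^0\cup\mathcal P_t^1$, where:
\begin{itemize}
\item $\mathcal P^0_t=\{i\in A^0:T_i>t\}$;
\item $\mathcal P^1_t$ consists of the particles of $A^1$ that have had exactly one collision in $[s,t]$, provided it took place in $J$ with a particle of $A^1$ that had not yet collided in $I$.
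\end{itemize}
These sets are adapted. Let $g^N_t=\frac1N\sum_{i\in\mathcal P_t}\delta_{Z_i(t)}$. Let $\Sigma^N$ be the space-time empirical measure of the entrances into these sets, minus that of the exits. Entrances are recorded with the outgoing velocity and exits with the incoming one. For $\phi\in C_c^\infty$, It\^o's formula gives, uniformly in $t$,
\begin{multline}\label{eq:ito}
\Big[\ang{g^N,\phi}\Big]_s^t=\int_s^t\frac1N\sum_{i\in\mathcal P_r}\Big(\partial_r\phi+V_i\cdot\nabla_x\phi+b_i\cdot\nabla_v\phi+\tfrac{\sigma^2}2\Delta_v\phi\Big)(Z_i)\,dr\\
+\int_{(s,t]\times\cZ}\phi\,d\Sigma^N+o(1),
\end{multline}
because the martingale term has variance $O(1/N)$. Each particle enters or exits at most three times, and only when it collides. So whp $\Sigma^N$ has total variation at most $3\omega(\tau')$ on a subwindow of length $\tau'$.

We record three more facts. For $\phi\in C_b(\cZ)$, the law of large numbers gives
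\begin{gather}
\frac1N\sum_{i\in A^k}\phi(Z_i(s))=\ang{S_s^N,a^k\phi}+o(1),\label{eq:lln}\\
\frac1N\sum_i\int_I|B_i(t)-B_i(s)|^2dt\le C\tau^2\quad\text{whp}.\label{eq:lln2}
\end{gather}
Corollary \ref{cor:coarse}, applied to $\xi=\sum\phi(Z_i(s))-N\log\ang{\gamma,e^\phi}$, gives whp
\begin{equation}\label{eq:ent}
\ang{S^N_s,\phi}\le C+\log\ang{\gamma,e^\phi}.
\end{equation}

\subsection{Tightness}

We restrict all the parameters above to countable sets. Numbers are rational, and functions range over countable dense families, closed under the operations used below. We then have countably many statements that hold whp, including hypothesis 2) and Lemma \ref{lem:energy}.

A diagonal argument gives events $\Omega_N$, with $\PP(\Omega_N)\to1$, such that each statement holds on $\Omega_N$ for all large $N$, with its error $o(1)$ tending to zero uniformly on $\Omega_N$. \emph{From now on we fix a sequence of realizations in the $\Omega_N$.} The rest of the argument is deterministic, and we pass to subsequences freely.

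By \eqref{eq:E} and the fluid equation, $\partial_tu^N$ is bounded in $L^2(0,T;H^{-3})$. So $u^N\to u$ in $L^2([0,T]\times\TT^d)$, in $C_w([0,T];L^2)$, and weakly in $L^2(0,T;H^1)$. In particular $u^N_{(r)}\to u_{(r)}$ uniformly, for each $r>0$.

By \eqref{eq:ito} and \eqref{eq:E}, the empirical measure of a population is asymptotically equicontinuous in time. The same holds for $S^N$, since it differs from the measure of the plain population by a mass at most $\omega(\tau)$. The second moments are bounded, so $S^N_t\to f_t$ in $\mathcal W_1$, uniformly in $t$, and the limit is continuous. By \eqref{eq:ent} and the variational formula for entropy, the relative entropy of $f_t$ with respect to $\gamma$ is bounded. Hence each $f_t$ is a density.

\subsection{Convergence of the drag}

\begin{lem}\label{lem:drag}
For all $t$,
\begin{equation}\label{eq:d1}
\int_0^t\ang{f,|u-v|^2}\le\liminf_N\int_0^t\frac1N\sum|b_i|^2 .
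\end{equation}
For every continuous field $\bar u$ and every window,
\begin{gather}
\limsup_N\frac1N\sum_i\min\Big(1,\int_I\one_{t\le T_i}|u^N_{(\delta)}-\bar u|^2(t,X_i)\,dt\Big)\le\int_I\ang{f,|u-\bar u|^2},\label{eq:d2}\\
\limsup_N\int_0^T\ang{S^N,|u^N_{(\delta)}-\bar u|}\le\Big(T\int_0^T\ang{f,|u-\bar u|^2}\Big)^{1/2}.\label{eq:d3}
\end{gather}
\end{lem}

\begin{proof}
We start from the elementary bound
\begin{equation}\label{eq:dr}
|\partial_rw_{(r)}(x)|\le Cr^{-d}\int_{B(x,r)}|\nabla w| .
\end{equation}
Suppose first that $\delta<\eps$. Integrating over $r\in[\delta,\eps]$ and using the Cauchy--Schwarz inequality gives
\[
|w_{(\delta)}-w_{(\eps)}|^2(x)\le C\mathsf c_\delta\int_{B(x,\eps)}|\nabla w|^2,
\]
where $\mathsf c_\delta=1/\delta$ if $d=3$ and $\mathsf c_\delta=\log(1/\delta)$ if $d=2$. The balls $B(X_i,\eps)$ have bounded overlap. By hypothesis 4), whatever the order of $\delta$ and $\eps$,
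\begin{equation}\label{eq:core}
\int_0^T\ang{S^N,|u^N_{(\delta)}-u^N_{(\ell)}|^2}\le C\mathsf c_\delta/N\to0 .
\end{equation}

Fix a window and $\eta>0$. With $\mathcal X$ given by Lemma \ref{lem:crowd}, let
\[
\mu^N=dt\otimes\frac1N\sum_{i\notin\mathcal X,\ T_i\ge t}\delta_{Z_i(t)} .
\]
Along a subsequence $\mu^N\to\mu\le f\,dt\,dx\,dv$, and the missing mass is at most $\tau(\eta+\omega(\tau))$. By \eqref{eq:dr}, Lemma \ref{lem:crowd} and Fubini's theorem,
\[
\|\partial_ru^N_{(r)}\|^2_{L^2(\mu^N)}\le Cr^{\alpha-d}\qquad\text{for }\ell\le r\le r_0 .
\]
Put $\alpha'=(\alpha-d+2)/2>0$. Integrating in $r$ gives $\|u^N_{(r')}-u^N_{(r)}\|_{L^2(\mu^N)}\le Cr^{\alpha'}$ for $\ell\le r'\le r\le r_0$.

We use this bound twice. With $r'=\ell$ and \eqref{eq:core}, it gives the first estimate below. With $r'$ fixed, letting $N\to\infty$ and then $r'\to0$ by Fatou's lemma, it gives the second:
\[
\limsup_N\|u^N_{(\delta)}-u_{(r)}\|_{L^2(\mu^N)}\le Cr^{\alpha'},\qquad\|u-u_{(r)}\|_{L^2(\mu)}\le Cr^{\alpha'} .
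\]
Since $u_{(r)}$ is continuous, letting $r\to0$ yields
\[
\|u^N_{(\delta)}-\bar u\|_{L^2(\mu^N)}\to\|u-\bar u\|_{L^2(\mu)},\qquad\|u-v\|_{L^2(\mu)}\le\liminf_N\|u^N_{(\delta)}-v\|_{L^2(\mu^N)} .
\]

The first relation gives \eqref{eq:d2} as $\eta\to0$. Sum the second over a partition into windows and let $\eta,\tau\to0$; Fatou's lemma gives \eqref{eq:d1}. For \eqref{eq:d3}, sum the first relation over the partition. By \eqref{eq:E} and the Cauchy--Schwarz inequality, the omitted particles contribute at most $C_{\bar u}(\eta+\omega(\tau))^{1/2}$, which tends to zero.
\end{proof}

Lemma \ref{lem:energy} and \eqref{eq:d1} give the energy inequality for $(u,f)$. In particular $u\in L^2(f\,dt\,dx\,dv)$, so $u$ can be approximated in this space by Lipschitz fields. By \eqref{eq:d3}, we can then pass to the limit in the fluid equation and in \eqref{eq:ito}. Thus condition b) holds, and the limit $g$ of any population is narrowly continuous and satisfies
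\begin{equation}\label{eq:pop}
0\le g\le f,\qquad\cD_ug=\Sigma,\qquad|\Sigma|\le3\omega(\tau),
\end{equation}
where $\Sigma$ is the vague limit of $\Sigma^N$.

Apply Lemma \ref{lem:linear}(i) to the plain population. It shows that $\sup_{t\in I}\|f_t-P_{t-s}f_s\|_1$ tends to zero with $\tau$, uniformly over the windows. Since $P_t$ is strongly continuous on $L^1$, it follows that $f\in C([0,T];L^1)$. This completes the proof of condition a).

\subsection{End of the proof of Proposition \ref{prop:window}}

\emph{Step 1: choice of the selection.} Fix $K_2\ge K_1$, a Lipschitz field $\bar u$, and $\lambda\in(0,1]$. Let $h^2=(f\wedge K_2)\one_{|v|\le K_2}$, so that $h^0\le h^1\le h^2\le f$. Each $h^k$ belongs to $C([0,T];L^1)$, and
\[
p_2:=\sup_t\|f_t-h^2_t\|_1\to0\qquad\text{as }K_2\to\infty .
\]
Below, $o_\tau(1)$ tends to zero with $\tau$, uniformly over the windows, for fixed $K_2,\bar u,\lambda$.

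On each window choose $s_1$ with $s_1-s\le\tau^2$ and $\omega(s_1-s)\le\tau^2$. Then $|L|\le\tau^2N$. Next choose $a^0\le a^1\le a^2$, vanishing for $|v|\ge K_2+1$, so that $\|a^kf_s-h^k_s\|_1\le\tau^2$. We may make these norms as small as we wish after $s_1$ has been fixed.

The kernel of $P_{s_1-s}$, divided by $\gamma$, is bounded and equicontinuous for starting points in a compact set. Also $P_th^k_s\le C_{K_k}\gamma$ for $t\le\tau$ and $k=1,2$. By \eqref{eq:lln}, for accurate enough $a^k$ and large $N$ we therefore have
\[
\psi^k\le\Lambda_k\gamma\quad(k=1,2),\qquad\|\psi^k-P_{s_1-s}h_s^k\|_1\le\tau\quad(k=0,1,2).
\]
Here $\Lambda_k$ depends only on $K_k$. The fraction of marked particles is at most a rational $p=p_2+o_\tau(1)$, and the bound $M$ depends only on $K_2$ and $\bar u$.

\emph{Step 2: the size of the errors.} Define, on the window $I$,
\[
\Pi^{kl}=\kappa\,h^k_s(x,v)\,h^l_s(x,v_*)\,\cB\;dt\,dx\,dv\,dv_*\,dn .
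\]
The densities $P_{t-s_1}\psi^k$ have a common Gaussian bound, and they are within $o_\tau(1)$ of $h^k_s$ in $L^1$. Hence
\[
\limsup_N|\Pi_N^{kl}-\Pi^{kl}|\le\tau\,o_\tau(1).
\]

Next we bound $\hat c_I$. For $t>T_i$ we have $|\rho_i|\le M$. For $t\le T_i$,
\[
\rho_i=(u^N_{(\delta)}-\bar u)(t,X_i(t))+\big[\bar u(\cdot,X_i)-V_i\big]_s^t+\bar b_i\one_{t<s_1}.
\]
By \eqref{eq:E} and \eqref{eq:lln2}, the square of the bracket, integrated over $t\le T_i$ in $I$ and averaged over $i$, is at most $C_{\bar u}\tau^2$. So \eqref{eq:d2} and Lemma \ref{lem:few} give
\[
\limsup_N\hat c_I\le C\int_I\ang{f,|u-\bar u|^2}+\tau\,o_\tau(1).
\]

Pass to a subsequence along which all the $c_I$ and $\hat c_I$ converge. Let $e_I$ be the limit of the sum of four terms: $\tau^2$, $\Delta_I$, the bound $\tau\,o_\tau(1)$ on $|\Pi_N^{kl}-\Pi^{kl}|$, and the bound on $n(\cM)/N$ in Lemma \ref{lem:irreg}. Since $\sum_Ic_I\le E$,
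\begin{equation}\label{eq:sum}
\limsup_{\tau\to0}\sum_Ie_I\le\frac{C_{K_1}}{\log(1/p_2)}+C_{K_2}\Big(\lambda+\frac1\lambda\int_0^T\ang{f,|u-\bar u|^2}\Big).
\end{equation}
The first constant does not depend on $K_2$. So the right-hand side can be made arbitrarily small by choosing first $K_2$, then $\lambda$, and then $\bar u$.

\emph{Step 3: the source of the selected population.} Let $g^I$ be the limit of the selected population. By \eqref{eq:lln} it starts from $a^0f_s$, and it satisfies \eqref{eq:pop}. Take $\phi\in C_c(I\times\cZ)$ with $0\le\phi\le1$, and put $\phi'=\phi(t,x,v')$. The inequalities in this step hold up to terms that vanish as $N\to\infty$.

Let $\cM_0$ be the set of pairs of particles of $A^2$ that collide in $J$, the collision being the first one in $I$ for both. It is a matching of the crossing graph, and these collisions occur at the crossing points.

Take the matching given by Lemma \ref{lem:pairs}(ii). Delete the edges that meet $L$, and complete it to a maximal matching $\cM$ on $A^1\setminus L$. By Lemma \ref{lem:irreg}, the number $N_1$ of its undisturbed pairs satisfies
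\begin{equation}\label{eq:N1}
2N_1/N\ge|\Pi^{11}|-Ce_I .
\end{equation}
All these pairs belong to $\cM_0$. We now examine the three contributions to $\Sigma^N$.

The entrances into $\mathcal P^1$ contribute $\ang{\Pi^{11}_{\cM_0},\phi'}$. By \eqref{eq:N1} and Lemma \ref{lem:pairs}(i), applied to $1-\phi'$,
\[
\ang{\Pi^{11}_{\cM_0},\phi'}=|\Pi^{11}_{\cM_0}|-\ang{\Pi^{11}_{\cM_0},1-\phi'}\ge\ang{\Pi^{11},\phi'}-Ce_I .
\]

Members of undisturbed pairs never exit $\mathcal P^1$. So the exits from $\mathcal P^1$ have mass at most $|\Pi^{11}_{\cM_0}|-2N_1/N$. By Lemma \ref{lem:pairs}(i) and \eqref{eq:N1}, this is at most $Ce_I$.

A particle that exits $\mathcal P^0$ either belongs to $L$, or first collides with a marked particle, or belongs to a pair of $\cM_0$. The first two cases concern at most $|L|+2n(\cM)\le Ce_IN$ particles. By Lemma \ref{lem:pairs}(i), the third contributes at most $\ang{\Pi^{02},\phi}+Ce_I$.

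Altogether, using $h^2\le f$,
\[
\int\phi\,d\Sigma^I\ge\ang{\Pi^{11},\phi'}-\ang{\Pi^{02},\phi}-Ce_I\ge\int_I\ang{\mathcal R_s,\phi}\,dt-Ce_I .
\]
This holds for a countable dense family of such $\phi$, so $|(\Sigma^I-\mathcal R_s)_-|\le Ce_I$. By \eqref{eq:sum}, a diagonal choice of $K_2,\lambda,\bar u$ as $\tau\to0$ completes the proof. \qed

\section{Scaling limit for the full system}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $(u,f)$ be a limit given by Proposition \ref{prop:window}. It remains to prove condition c).

Fix $G$ and $\phi$, choose $R$ so that $\phi$ vanishes for $|v|\ge R$, and let $K_1$ be as in the proposition. Let $\Phi$ be as in Lemma \ref{lem:linear}. On the support of $\phi$, the functions $\Phi$, $\Phi'$ and $\tilde\Phi$ take the same values at $G-h^0$ and at $G-f$.

Fix $t\in T\mathbb Q\cap(0,T]$ and divide $[0,t]$ into windows of length $\tau$. Since $\Phi$ is nondecreasing, $g^I\le f$ and $\|g^I_s-h^0_s\|_1\le\tau^2$, on each window
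\[
\Big[\ang{\Phi(G-f),\phi}\Big]_s^{s'}\le\Big[\ang{\Phi(G-g^I),\phi}\Big]_s^{s'}+\|\phi\|_\infty\tau^2 .
\]
We bound the right-hand side by Lemma \ref{lem:linear}(ii), with source $\mathcal R_s$, and sum over the windows. By Proposition \ref{prop:window}, the sum of the error terms tends to zero with $\tau$.

By Lemma \ref{lem:linear}(i) and the continuity of $h^0$ in $L^1$,
\[
\max_I\sup_{r\in I}\|g^I_r-h^0_r\|_1\to0 .
\]
The map $r\mapsto\mathcal R_r$ is also continuous in $L^1$, because $h^0$ and $h^1$ are bounded with compact support and $\ang vf$ is continuous in $L^1$. Letting $\tau\to0$, we obtain
\begin{align*}
\Big[\ang{\Phi(G-f),\phi}\Big]_0^t&+\kappa\int_0^t\ang{\Phi'(G-f)\,Q^+(h^1,h^1),\phi}\\
\le{}&\int_0^t\ang{\Phi(G-f),(\partial_s+\cL_u)\phi}\\
&+\int_0^t\ang{\Phi'(G-f)\big(\cD_uG+\kappa f\nu(f)\big)+d\,\tilde\Phi(G-f),\phi}.
\end{align*}

The right-hand side is finite and does not depend on $K_1$. Let $K_1\to\infty$, so that $Q^+(h^1,h^1)$ increases to $Q^+(f,f)$. Then let $\Phi'$ increase to $\one_{(0,\infty)}$, in such a way that $\tilde\Phi\to0$ uniformly. Monotone convergence gives the integrability of the gain term and \eqref{eq:ren}. Continuity extends \eqref{eq:ren} to all $t$.

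Finally, let $\mathcal K$ be the set of all limits of convergent sequences of realizations in the $\Omega_N$, with $N\to\infty$. We have shown that every sequence of such realizations has a convergent subsequence, and that $\mathcal K$ consists of renormalized solutions with defect. Thus $\mathcal K$ is nonempty, and it is compact by a diagonal argument. Moreover
\[
\sup_{\Omega_N}\operatorname{dist}\big((u^N,S^N),\mathcal K\big)\to0,
\]
since otherwise some sequence of realizations would have no subsequence converging to a point of $\mathcal K$. As $\PP(\Omega_N)\to1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\sigma_0=\sigma$, Theorem \ref{teo:unique} gives $\mathcal K=\{(U,F)\}$. If $\sigma_0=0$, the same theorem shows that the set $\mathcal K$ obtained for $\sigma=1/k$ lies within distance $C/k$ of $(U,F)$. It is enough to take $\sigma_N=1/k(N)$, with $k(N)\to\infty$ slowly enough.
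\end{proof}

\end{document}
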